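\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Parallel algorithms for multilinear objectives]{Work-efficient deterministic parallel algorithms for multilinear objective functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic task in derandomization is to find a point at which an objective function is at least its expected value. Harris (2017), extending a technique of Luby, did this in $\tilde O(\log N)$ time with $N^{1+o(1)}$ processors for bilinear objective functions of size $N$. These are sums of products of two factors, each factor being a sum of functions of boundedly many variables.

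We obtain the same bounds, for every product distribution on a small alphabet, when each product also has any constant number of factors that are sums of one-variable functions. Allowing a third factor of the general kind would give an almost-linear-time algorithm for triangle detection. In polylogarithmic time we can also cut the $N^{o(1)}$ overhead: bilinear functions need only as much work as sorting, and sums of constant-length products of linear forms, given in sorted order, need $O(N)$ work. None of the algorithms loses anything against the expectation.

As a consequence, degree-$d$ moment bounds for $m$ functionals in $n$ Boolean variables can be derandomized with $O(mn)$ work, in place of about $mn^{\lceil d/2\rceil}$ processors. We also get linear-work algorithms for the Gale--Berlekamp switching game and for large acyclic subgraphs.
\end{abstract}

\maketitle

\section{Introduction}
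Many uses of the probabilistic method end at the same point. There are independent random variables $X_1,\dots,X_n$ and an objective function $S$ with a large mean, and one needs a specific vector $x$ with
\begin{equation}
\label{goal}
S(x)\ \geq\ \bE[S(X)].
\end{equation}
A sequential algorithm can fix the variables one at a time by conditional expectations, often in time linear in the description of $S$. We want deterministic parallel algorithms that do about as little work.

If $S$ is a sum of \emph{$D$-juntas} (functions of at most $D$ variables), then $D$-wise independence suffices, and a good seed can be found by binary search \cite{luby,br,mnn}. This search spends a processor on each junta. But objective functions tend to come in factored form, and they are much longer when multiplied out. For instance, the moment sum
\begin{equation}
\label{moment}
S(x)=\sum_{j=1}^m \gamma_j\,(a_{j,1}x_1+\dots+a_{j,n}x_n)^d
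\end{equation}
has about $mn$ coefficients and expands into $mn^d$ summands.

Luby \cite{luby} saw that a product of two factors need not be expanded, and Harris \cite[Theorems 2.4 and 2.6]{harris} turned this into a general theorem. Suppose that the relevant conditional expectations of $S$ are \emph{bilinear}, that is, of the form $\sum_c P_cQ_c$ where $P_c$ and $Q_c$ are sums of $O(1)$-juntas. Let $N$ be the total number of juntas and variables. Then (\ref{goal}) can be achieved in $\tilde O(\log N)$ time with $N^{1+o(1)}$ processors, both for uniform variables and for Bernoulli variables whose probabilities have $O(\log n)$ bits. To apply this to (\ref{moment}) one must still expand half of each product, which takes about $mn^{\lceil d/2\rceil}$ processors \cite[Theorem 5.2]{harris}.

More recent papers concentrate on the total work. For an explicitly listed sum of functions of two unbiased bits, (\ref{goal}) can be achieved with linear work. The method is due to Han \cite{han} and was stated in this generality by Hutton and Melrod \cite{hm}. Ghaffari and Grunau \cite{gg25} and Ghaffari and Jiang \cite{gj} round biased variables while approximately preserving quadratic objectives. Linear work is now known for maximal independent set and several related problems \cite{gj,hm}, and we do not revisit these. Chernoff-type tail bounds can be matched with near-linear work \cite{ggr,gg24}, but this does not give (\ref{goal}) for a function such as (\ref{moment}), whose coefficients may have either sign. Giliberti and Harris \cite{gh} treat objectives computed by automata, with an additive error and a processor count that grows with the number of states and with the accuracy. We know of no earlier algorithm that achieves (\ref{goal}) for (\ref{moment}) with $d\geq4$ in polylogarithmic time and near-linear work.

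\subsection{Overview of results and methods}
We call $S$ a \emph{multilinear objective function} if it is a sum of terms $B\,L_1\cdots L_d$, where $B$ is bilinear, each $L_\ell$ is a sum of one-variable functions, and $d$ is a constant. The factors may share variables. We call $S$ \emph{narrow} if every $B$ is a constant. Narrow functions include (\ref{moment}) and all explicit sums of $O(1)$-juntas.

Our main result, Theorem~\ref{main}, achieves (\ref{goal}) for every multilinear objective function and every product distribution, on a deterministic EREW PRAM. For alphabets of constant size the bounds are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Objective function & Time & Work\\ \hline
multilinear & $O(r^k\log N)$ & $O(r^k\lambda N^{1+1/r})$\\
bilinear & $O(r\log N)$ & $O(\lambda N^{1+1/r})$\\
narrow, given in sorted order & $O(r^k\log N)$ & $O(N^{1+1/r})$\\
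narrow and dense, such as (\ref{moment}) & $O(\log N(\log\log N)^{k+1})$ & $O(N)$
\end{tabular}
\end{center}
Here $k=\lfloor\log_2D\rfloor$ for a bound $D\ge2$ on the degree of $S$, the parameter $r\in[1,\log N]$ is arbitrary, and $\lambda=O(\sqrt{\log N})$ is the work per key of parallel integer sorting.

Taking $r=\log\log N$ extends Harris's bounds from bilinear to multilinear functions. Constant $r$ gives $O(\log N)$ time. Taking $r=\log N$ gives sorting work for bilinear functions and linear work for narrow ones. There is no restriction on the probabilities.

Section~\ref{uniform-sec} treats uniform variables. We merge variables in blocks, and we show that choosing their relative values is a problem of the same kind with \emph{half the degree}. For example, take $L=\sum_i a_ix_i$ with $x_i=\pm1$, and put $x_{2u+1}=\sigma_ux_{2u}$. Averaging over the remaining variables gives $\bE[L^4]=3(\sum_ub_u^2)^2-2\sum_ub_u^4$, where $b_u=a_{2u}+\sigma_ua_{2u+1}$. This is quadratic in the signs $\sigma_u$ and is still in factored form. Merging along a tree goes back to Han and Igarashi \cite{hi} in the pairwise case, and our recursion resembles successive cancellation decoding of Reed--Muller and polar codes \cite{arikan}.

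Section~\ref{product-sec} reduces arbitrary product distributions to uniform ones. As in \cite{gg25,gj}, we round gradually and keep the work small by making the instance shrink. Those papers force the shrinkage through extra terms in the objective. We use a $D$-wise independent space in which \emph{every} seed shrinks the instance, so the objective is left untouched.

Section~\ref{limit-sec} shows that our class of functions cannot be enlarged by a third sum of $2$-juntas in each product, unless triangles can be detected in almost linear time. Sections~\ref{fourth-sec} and~\ref{disc-sec} improve the bounds of \cite{harris} for the fourth-moment method and for discrepancy.

We do not achieve $O(\log N)$ time and $O(N)$ work simultaneously. We come within a $\mathrm{poly}(\log\log N)$ factor of this only for dense functions. Linear work for the first two rows of the table also remains open.

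\subsection{Model of computation}
We use the deterministic EREW PRAM with words of $\Theta(\log N)$ bits, where $N\geq4$ is the size of the original input. The word operations include finding the leading bit and the parity of a word. Arithmetic and comparisons on coefficients take unit time. For inputs with $O(\log N)$-bit coefficients, $O(\log N)$ bits suffice throughout; see the end of Section~\ref{product-sec}. An algorithm has \emph{cost} $(T,W)$ if it takes $O(T)$ time and $O(W)$ work.

We use three standard tools on arrays of length $s\le N^{O(1)}$.
\begin{enumerate}
\item[(P1)] Segmented prefix sums and products, broadcasts, and compaction have cost $(\log N,s)$. We also use these to allocate processors.
\item[(P2)] Stable sorting with keys in $\{1,\dots,R\}$ has cost $(R+\log N,\,s+R)$. A proof is given in \cite[Section 2]{hm}.
\item[(P3)] Sorting with keys of $O(\log N)$ bits has cost $(\log N,\lambda s)$. One may take $\lambda=\log N$ \cite{cole} or $\lambda=\sqrt{\log N}$ \cite{hs}. A round of concurrent reads can be simulated at the same cost.
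\end{enumerate}
The multiplication table of $GF(2^s)$ can be built at cost $(s,s2^{3s})$ by testing every modulus for zero divisors. When a work bound has a factor $M^{O(1)}$, each processor that needs a table of size $M^{O(1)}$ is given its own copy.

\subsection{Notation}
Logarithms are to base $2$, and $\tilde O(\log N)$ means $\log N\,(\log\log N)^{O(1)}$. We write $[\mathcal P]$ for the indicator of a statement $\mathcal P$. For bit strings, $\oplus$ is XOR and $\bullet$ is the inner product modulo $2$. By $\bE[S]$ we denote the mean of $S$ on a uniform input.

A function has \emph{degree at most $D$} if it equals some sum of $D$-juntas; this sum is never written out. The integers $d\geq0$, $w\geq1$ and $D$ are constants, on which all hidden constants may depend. Throughout, $k=\lfloor\log D\rfloor$.

\section{Multilinear conditional expectations}
\label{uniform-sec}
Let the variables $x_1,\dots,x_n$ range over a finite alphabet $\Sigma$. A junta is given by its list of variables and its table of values.

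\begin{definition}
\label{def-multi}
A \emph{$w$-sum} is a sum of $w$-juntas. A function is \emph{bilinear} if it is given as $\sum_cP_cQ_c$ for $w$-sums $P_c,Q_c$. A \emph{multilinear objective function} is given as
$$
S(x)=\sum_{j=1}^m B_j(x)\,L_{j,1}(x)\cdots L_{j,d}(x),
$$
where each $B_j$ is bilinear and each $L_{j,\ell}$ is a $1$-sum. Its \emph{size} is $n$ plus the number of juntas.

It is \emph{narrow} if each $B_j$ is a constant $\gamma_j$. It is \emph{sorted} if it is narrow, the juntas of each term are stored in increasing order of their variable, and each variable has an array of pointers to the juntas containing it. It is \emph{dense} if it is sorted and every variable appears in every term.
\end{definition}

The degree is at most $2w+d$, and at most $d$ in the narrow case. Shorter products can be padded with constant factors. An explicit $d$-junta is narrow, since it is a sum of $|\Sigma|^d$ products of $1$-juntas. Any narrow function can be put in sorted form by (P3).

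We first turn the $1$-sums into a product of one-variable functions, using a variant of Saxena's duality trick \cite{saxena}. Let
$$
\cA=\mathbf R[z_1,\dots,z_d]/(z_1^2,\dots,z_d^2).
$$
This commutative algebra has constant dimension. For $a\in\cA$, let $\tau(a)$ be the coefficient of $z_1\cdots z_d$. Let $\cU\subseteq\cA$ be the set of elements with constant term $1$. It is closed under convex combinations. It is also a multiplicative group, because $(1-a)^{-1}=1+a+\dots+a^d$ when $a$ has no constant term.

We have $L_1\cdots L_d=\tau\bigl(\prod_\ell(1+z_\ell L_\ell)\bigr)$. Moreover, since $z_\ell^2=0$, a $1$-sum $L=\sum_il_i(x_i)$ satisfies $1+z_\ell L=\prod_i(1+z_\ell l_i(x_i))$. Collecting the factors by variable gives
\begin{equation}
\label{form}
S(x)=\sum_{j=1}^m\tau\Bigl(B_j(x)\prod_{i\in V_j}g_{j,i}(x_i)\Bigr),\qquad g_{j,i}:\Sigma\to\cU,
\end{equation}
for certain sets $V_j$ of variables. The conversion uses (P3), or only (P1) if $S$ is sorted.

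From now on, a multilinear objective function is any function given in the form (\ref{form}), and the juntas and constants in $B_j$ may take values in $\cA$. We refer to the juntas, the constants and the $g_{j,i}$ as \emph{tables}. The size $|S|$ is $n$ plus the number of tables. The words narrow, sorted and dense keep their meaning, with the $g_{j,i}$ in the role of the juntas. Bilinear functions are the case $d=0$. We call these properties the \emph{type} of $S$.

The \emph{load} $\omega_i$ of a variable is one plus the number of tables containing it. Thus $\sum_i\omega_i\le w|S|$.

\begin{lemma}
\label{closure}
Let $S$ be a multilinear objective function, and suppose that all alphabets below have size at most $M$, where $2\le M\le N^{O(1)}$. Each of the following operations gives a multilinear objective function $S'$ of the same type, with the same $d$ and $w$ and no larger degree.
\begin{enumerate}
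\item[(a)] \emph{Substitution.} Let $S'(y)=S(\phi_1(y_{u(1)}),\dots,\phi_n(y_{u(n)}))$, for given maps $\phi_i$ and a nondecreasing map $u$ onto the indices of $y$. Then $|S'|\le|S|$.
\item[(b)] \emph{Restriction.} Fix some of the variables and discard an additive constant. Then $|S'|=O(\sum_i\omega_i)$, where the sum is over the variables left free.
\item[(c)] \emph{Averaging.} Let $S'(y)=\bE[S(X)]$, where the $X_i$ are independent and $X_i$ has a given distribution $\mu_i(\cdot\mid y_i)$. Then $|S'|\le M^{O(1)}|S|$.
\end{enumerate}
Each operation, and also evaluating $S$ at a point, has cost $(\log N,M^{O(1)}\lambda|S|)$. The factor $\lambda$ can be omitted if $S$ is sorted.
\end{lemma}
\begin{proof}
For (a), substitute into each table, and multiply together the tables $g_{j,i}$ that have the same $j$ and $u(i)$.

For (b), multiply the product of the fixed values $g_{j,i}(x_i)$ into $B_j$, by scaling $\gamma_j$ or the juntas of each $P_c$. In each $w$-sum, add together the juntas that have no free variable. In each $B_j$, add together the products that have no free variable. Delete the terms that have no free variable. Each remaining constant can now be charged to a table with a free variable, and each such table is charged $O(1)$ times.

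For (c), fix $y$ and one term, and drop the index $j$. Put $g_i=1$ for $i\notin V$, and define
$$
\bar g_i=\sum_{a\in\Sigma}\mu_i(a\mid y_i)\,g_i(a)\in\cU,\qquad
\nu_i(a)=\mu_i(a\mid y_i)\,g_i(a)/\bar g_i\in\cA.
$$
These depend on $y$ only through $y_i$, and $\sum_a\nu_i(a)=1$. For $f:\Sigma^n\to\cA$, let
$$
(T_if)(x)=\sum_{a}\nu_i(a)\,f(x_1,\dots,x_{i-1},a,x_{i+1},\dots,x_n).
$$
The operators $T_i$ are $\cA$-linear, commute, and satisfy $T_i^2=T_i$. If $f'$ does not depend on $x_i$, then $T_if'=f'$ and $T_i(ff')=f'\,T_if$. With $T=T_1\cdots T_n$, independence gives
$$
\bE\Bigl[B(X)\prod_{i\in V}g_i(X_i)\Bigr]=(TB)\prod_{i\in V}\bar g_i.
$$
The $\bar g_i$ are the new tables $g_i$. If $B$ is a constant then $TB=B$, and we are done. Otherwise we must write $T(PQ)$ as a bilinear function of $y$, for each product $PQ$ in $B$.

We use Hoeffding's decomposition \cite{hoeffding}, which works over $\cA$. For a set $e$ of variables, let $f^e=\prod_{i\in e}(1-T_i)\prod_{i\notin e}T_i\,f$. Then $f=\sum_ef^e$, the function $f^e$ depends only on the variables in $e$, and $T_if^e=0$ for $i\in e$. If $i$ lies in exactly one of $e$ and $e'$, it follows that $T_i(P^eQ^{e'})=0$. Hence
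\begin{equation}
\label{hoeff}
T(PQ)=\sum_e\sum_{a\in\Sigma^e}\Bigl(P^e(a)\prod_{i\in e}\nu_i(a_i)\Bigr)\,Q^e(a).
\end{equation}
Let $f$ be a junta of $P$ or $Q$, with variable set $J$. Then $f^e=0$ unless $e\subseteq J$. In that case both $f^e(a)$ and $\prod_{i\in e}\nu_i(a_i)$ depend only on the $y_i$ with $i\in J$. So both factors in (\ref{hoeff}) are $w$-sums in $y$, and each old junta produces at most $(M+1)^w$ new ones. We assemble the products by sorting the new juntas on the old product and the pair $(e,a)$.

All three operations take a $D$-junta to a $D$-junta, so the degree does not grow. Each of them, like evaluation, needs $M^{O(1)}$ operations per table and a constant number of uses of (P1) and (P3). If $S$ is sorted, no sorting is needed: the pointer arrays carry data from a variable to its tables, and the tables to be multiplied in (a) are adjacent. The new pointer arrays are obtained by concatenating and compacting the old ones.
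\end{proof}

By taking a one-letter alphabet for $y$ in (c), we can also compute $\bE[S(X)]$ under any product distribution at this cost.

\subsection{The MERGE algorithm}
For the rest of this section the variables are uniform on $\Sigma=\{0,1\}^t$, and we number them from $0$. Let $K\geq2$ be a power of two, and put
$$
M=K|\Sigma|,\qquad h=\max\{1,\lceil\log_Kn\rceil\}.
$$
We assume that $M$ and $|S|$ are at most $N^{O(1)}$.

We use the standard polynomial sample space \cite{joffe}. Let $\Sigma'$ be the set of polynomials of degree less than $D$ over $GF(M)$, identified with the bit strings of length $D\log M$. For $\sigma\in\Sigma'$ and $0\le a<K$, let $\sigma(a)\in\Sigma$ be the first $t$ bits of the value of $\sigma$ at the $a$th field element. For uniform $\sigma$, any $D$ of the $\sigma(a)$ are independent and uniform.

Let $n'=\lceil n/K\rceil$. For $y\in\Sigma^{n'}$ and $\sigma\in(\Sigma')^{n'}$, define $x(y,\sigma)\in\Sigma^n$ by
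$$
x(y,\sigma)_{Ku+a}=y_u\oplus\sigma_u(a)\qquad(0\le a<K).
$$
Thus the $u$th block of $K$ variables is merged into the single variable $y_u$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\While{$D>1$ and $S$ has more than one variable}
\State Form $G(\sigma)=\bE_Y[S(x(Y,\sigma))]$, where $Y$ is uniform.
\State Compute $\sigma^*=\text{MERGE}(G,\lfloor D/2\rfloor)$.
\State Replace $S$ by the function $y\mapsto S(x(y,\sigma^*))$.
\EndWhile
\State Among the $|\Sigma|$ vectors whose coordinates are all equal, choose one maximizing $S$.
\State Return the corresponding values of the original variables.
\end{algorithmic}
\caption{MERGE($S,D$)}
\end{algorithm}

\begin{proposition}
\label{correct}
If $S$ has degree at most $D$, then $\mathrm{MERGE}(S,D)$ returns $x$ with $S(x)\geq\bE[S]$. This holds even if each iteration uses a different $K$.
\end{proposition}
\begin{proof}
We use induction on $D$. Consider one iteration. For fixed $y$ and uniform $\sigma$, any $D$ coordinates of $x(y,\sigma)$ are independent and uniform. So $\bE[G]=\bE[S]$.

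Next, let $f$ be a $D$-junta and fix $\sigma$. The blocks of $x(Y,\sigma)$ are independent, and each single coordinate is uniform. So $\bE_Y[f(x(Y,\sigma))]$ can depend on $\sigma_u$ only if $f$ has at least two variables in block $u$. There are at most $\lfloor D/2\rfloor$ such blocks. Hence $G$ has degree at most $\lfloor D/2\rfloor$, and by induction $G(\sigma^*)\geq\bE[S]$. The function formed in line 4 has mean $G(\sigma^*)$ and degree at most $D$.

When line 5 is reached, $S$ has degree at most $1$. Its average over the vectors with equal coordinates is therefore its mean.
\end{proof}

\begin{lemma}
\label{general}
For a multilinear objective function $S$, MERGE has cost $(h^k\log N,\,M^{O(1)}h^k\lambda|S|)$.
\end{lemma}
\begin{proof}
To form $G$, substitute variables $(y_u,\sigma_u)\in\Sigma\times\Sigma'$ and then average over their first components. Line 4 is a substitution and does not increase the size. The recursion has depth $k=O(1)$. So, by Lemma~\ref{closure}, all alphabets have size $M^{O(1)}$ and all functions have size $M^{O(1)}|S|$. Each call makes at most $h$ iterations, and calls at depth $k$ make none. This gives $O(h^k)$ calls and iterations in all, each of which uses Lemma~\ref{closure} as described.
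\end{proof}

\subsection{Reducing the work}
We now remove the factor $h^k$ from the work for the three special types. A dense function gets smaller in every iteration, so $K$ can be allowed to grow.

\begin{lemma}
\label{dense}
If $S$ is dense, then we can find $x$ with $S(x)\geq\bE[S]$ at cost $(\log N(\log\log N)^k,\,|\Sigma|^{O(1)}|S|)$.
\end{lemma}
\begin{proof}
We use induction on $k$; for $k=0$ only lines 5 and 6 are run. Let $S$ have $m$ terms, and let $n_i$ variables remain before iteration $i$. The function $G$ is dense. By Lemma~\ref{closure} and the induction hypothesis, the iteration takes $O((K|\Sigma|)^Cmn_i)$ work, including its recursive call, for a constant $C\geq1$.

Put $\rho_i=n/n_i$, and take $K$ to be the largest power of two not exceeding $\max\{2,\rho_i^{1/(2C)}\}$. The work is then $O(|\Sigma|^Cmn/\sqrt{\rho_i})$. Since $n_{i+1}\le\lceil n_i/2\rceil\le\frac23n_i$, the total is $O(|\Sigma|^Cmn)$. Unless $n_{i+1}=1$, we also have $\rho_{i+1}\geq K\rho_i/2\geq\rho_i^{1+1/(2C)}/4$. So there are $O(\log\log N)$ iterations, which gives the time bound.
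\end{proof}

A sparse term may keep its size for many iterations. But it affects $G$ only in the blocks where two of its variables meet, and the total number of meetings is less than its length. The next two lemmas exploit this. They extend Han's observation \cite{han,hm} that a function of two bits needs attention at only one stage of the search.

\begin{lemma}
\label{sorted}
If $S$ is sorted, then MERGE can be implemented at cost $(h^k\log N,\,M^{O(1)}|S|)$.
\end{lemma}
\begin{proof}
After $\ell$ iterations, the variable $y_u$ stands for the \emph{level-$\ell$ block} $\{i:\lfloor i/K^\ell\rfloor=u\}$. Each original variable in this block has the form $x_i=y_u\oplus s_i$, for a known \emph{shift} $s_i\in\Sigma$. The shifts start at zero. Iteration $\ell$ adds $\sigma^*_u(a)$ to all shifts in the $a$th sub-block of block $u$. In particular, $s_i\oplus s_{i'}$ stops changing once $i$ and $i'$ share a block.

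A \emph{run} of term $j$ is a nonempty intersection of $V_j$ with a current block. A \emph{link} is a pair of consecutive elements of some $V_j$, and its \emph{level} is the first level at which they share a block. The level can be read off from the leading bit of the XOR of the two indices. Let $N_\ell$ be the number of links of level $\ell$, so that $\sum_\ell N_\ell\le|S|$.

\textbf{The stored data.} For a run $R$ of term $j$, with first element $p(R)$ and last element $p'(R)$, define
$$
g_R(\xi)=\prod_{i\in R}g_{j,i}(\xi\oplus s_i\oplus s_{p(R)}),\qquad
\bar g_R=\bE[g_R],\qquad \delta_R=s_{p(R)}\oplus s_{p'(R)}.
$$
Thus $R$ contributes the factor $g_R(x_{p(R)})$ to its term. These values do not change while $R$ remains a run. We store them at both ends of $R$, along with the positions of the two ends. For each term we also store $\Gamma_j=\gamma_j\prod_R\bar g_R$, where the product is over its current runs.

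\textbf{One iteration.} In iteration $\ell$, each new run $R'$ is a union of old runs $R_1,\dots,R_c$, with $2\le c\le K$, joined by $c-1$ links of level $\ell$. Say that $R'$ lies in block $u(R')$ and that $R_e$ lies in its sub-block $a_e$. Each $R_e$ has an end on one of these links. So the shifts at the ends of the links, together with the values $\delta_{R_e}$, determine all the $s_{p(R_e)}$. With $M^{O(1)}$ work we tabulate
$$
\psi_{R'}(\sigma)=\frac1{|\Sigma|}\sum_{\xi\in\Sigma}\ \prod_{e=1}^c\frac{g_{R_e}\bigl(\xi\oplus\sigma(a_e)\oplus s_{p(R_e)}\bigr)}{\bar g_{R_e}}\ \in\ \cU\qquad(\sigma\in\Sigma').
$$
An old run $R$ that is not joined to another contributes $\bar g_R$ to $G$, whatever $\sigma$ is. Therefore
$$
G(\sigma)=\sum_j\tau\Bigl(\Gamma_j\prod_{R'}\psi_{R'}(\sigma_{u(R')})\Bigr),
$$
where the product is over the new runs of term $j$. Terms without a new run are constant, and we omit them without looking at them. This leaves a narrow function of size at most $2N_\ell+\lceil n/K^\ell\rceil$.

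After the recursive call, we multiply $\Gamma_j$ by the values $\psi_{R'}(\sigma^*_{u(R')})$. We compute $g_{R'}$, $\bar g_{R'}$ and $\delta_{R'}$ from the data of the $R_e$ and the updated shifts $s_{p(R_e)}$. All of this has cost $(\log N,M^{O(1)}(N_\ell+\lceil n/K^\ell\rceil))$, provided that we can list the links of level $\ell$ and read the shifts at their ends.

\textbf{Access to links and shifts.} At the start, list all links term by term. Using the pointer arrays, also list all ends of links in increasing order of variable. Sort both lists stably by level, using (P2). The level-$\ell$ part of the first list gives the tables $\psi_{R'}$ term by term, in increasing order of $u(R')$. The level-$\ell$ part of the second gives the pointer arrays of $G$, if we keep only the left end of the first link of each new run. So $G$ is sorted.

Store the shifts as $t$ strings of $n$ bits, packed into words of $\beta=\Theta(\log N)$ bits. The reads in iteration $\ell$ come in increasing order of variable, so requests for the same word are adjacent and (P1) serves them. To update a string, let each level-$(\ell-1)$ block produce a mask for each word that it meets, and combine the masks for each word by (P1). There are at most $\lceil n/K^{\ell-1}\rceil+\lceil n/\beta\rceil$ masks. Since $h\le n$ and $h=O(\beta)$, this sums to $O(n)$ over all iterations.

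Finally, lines 5 and 6 evaluate the original function at the $|\Sigma|$ points $(\xi\oplus s_i)_i$.

So a call does $M^{O(1)}|S|$ work outside its recursive calls. Those calls are on sorted functions of total size $O(|S|)$, over an alphabet of size $M^D$. The recursion has constant depth, which proves the work bound. The time is bounded as in Lemma~\ref{general}.
\end{proof}

For bilinear functions no recursion is needed. We run Luby's search, in the form of \cite[Lemma 2.2]{harris}, with the same kind of accounting.

\begin{lemma}
\label{bilinear}
If $S$ is bilinear, then we can find $x$ with $S(x)\geq\bE[S]$ at cost $(h\log N,\,M^{O(1)}\lambda|S|)$.
\end{lemma}
\begin{proof}
Let $s=\max\{t,\lceil\frac14\log n\rceil\}$ and $F=GF(2^s)$. The multiplication table of $F$ takes $M^{O(1)}+O(n)$ work. Give each variable $i$ its own point of $F^4$, and let $v_i$ be the vector of values at this point of all monomials with individual degrees less than $2w$. Any $2w$ of the $v_i$ are linearly independent over $F$. Indeed, among $2w$ points, each is separated from the others by a product of at most $2w-1$ linear factors.

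Fix $\theta_1,\dots,\theta_t\in F$ linearly independent over $GF(2)$, and view each $\theta_cv_i$ as a string of $L=(2w)^4s$ bits. For a seed $y\in\{0,1\}^L$, let bit $c$ of $x_i(y)$ be $y\bullet(\theta_cv_i)$. The strings belonging to any $2w$ variables are linearly independent over $GF(2)$. So these variables are independent and uniform for a uniform seed $Y$, and $\bE[S(x(Y))]=\bE[S]$.

Take the Walsh--Hadamard transform of each junta. This writes each $w$-sum as
$$
P(x(y))=\sum_A\hat P(A)(-1)^{A\bullet y},
$$
with at most $M^w$ strings $A\in\{0,1\}^L$ per junta. For each product $PQ$ in $S$, sort the strings that occur in $P$ or $Q$ as integers, and combine duplicates. The work so far is $M^{O(1)}\lambda|S|$.

We fix $y$ in $O(h)$ chunks of $\log M$ bits, beginning with the least significant. Each time we choose the value that maximizes the conditional expectation. Call a maximal interval $R$ of a sorted list a \emph{run} if its strings agree on all unfixed positions, and let $A_R$ be its first string. The conditional expectation of $PQ$ is $\sum_RP_RQ_R$, where
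$$
P_R=\sum_{A\in R}\hat P(A)(-1)^{(A\oplus A_R)\bullet y}
$$
and $Q_R$ is defined likewise. These numbers involve only fixed bits of $y$. We store them, with $A_R$ and the positions of the ends, at both ends of $R$.

When fixing a chunk joins runs $R_1,\dots,R_c$ into $R'$, we have $P_{R'}=\sum_eP_{R_e}(-1)^{(A_{R_e}\oplus A_{R_1})\bullet y}$, and similarly for $Q$. All other runs are unchanged. So, for each of the $M$ values of the chunk, the change in the conditional expectation takes work proportional to the number of adjacent pairs of strings being joined. Each adjacent pair is joined exactly once, at the chunk containing the leading bit of its XOR. We group the pairs by this chunk in advance. The whole search then takes $M^{O(1)}|S|$ work.
\end{proof}

\section{Arbitrary product distributions}
\label{product-sec}
Now let $\Sigma$ be any alphabet with $q$ letters, and let $X_i$ have an arbitrary distribution $\mu_i$. Let $K\geq \max\{2,q\}$ be a power of two, and let $F=GF(K)$.

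We first write each $\mu_i$ as an average of distributions, most of which are point masses. Cut $[0,1)$ into intervals $I_a$ of lengths $\mu_i(a)$, for $a\in\Sigma$. Also cut it into $K^2$ equal \emph{slices}. At most $q-1$ slices meet more than one $I_a$. Label the slices bijectively by $F^2$, giving these exceptional slices labels in $\{0\}\times F$. Let $\mu_i(a\mid y)$ be the fraction of slice $y$ that lies in $I_a$. Then $\mu_i$ is the average of the $\mu_i(\cdot\mid y)$, and $\mu_i(\cdot\mid y)$ is a point mass whenever the first coordinate of $y$ is nonzero.

Next consider a group of at most $K$ variables, named by distinct elements of $F$. A \emph{seed} for the group is a pair $(f,f')$ of polynomials over $F$ of degree less than $D$. It gives variable $\alpha$ the label
\begin{equation}
\label{label}
\bigl(\alpha^D+f(\alpha),\ f'(\alpha)\bigr).
\end{equation}
For a uniform seed, any $D$ labels are independent and uniform. For \emph{every} seed, at most $D$ labels have first coordinate zero, because a monic polynomial of degree $D$ has at most $D$ roots.

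Given a partition into groups and a vector $\zeta$ of seeds, one per group, let $y_i(\zeta)$ be the label of variable $i$. Let $H(\zeta)$ be the expectation of $S$ when the variables are drawn independently from the distributions $\mu_i(\cdot\mid y_i(\zeta))$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Stably sort the variables by decreasing $\lfloor\log\omega_i\rfloor$, and cut them into consecutive groups of $K$.
\State Find $\zeta^*$ with $H(\zeta^*)\geq\bE[H]$, using Section~\ref{uniform-sec}.
\State Replace each $\mu_i$ by $\mu_i(\cdot\mid y_i(\zeta^*))$. Fix every variable whose distribution is a point mass.
\State Fix the other variables of the first group one at a time, maximizing the conditional expectation.
\State Return the restriction of $S$ and the distributions of the free variables.
\end{algorithmic}
\caption{SHRINK($S,\mu,K$)}
\end{algorithm}

\begin{proposition}
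\label{shrink}
Let $S$ be a multilinear objective function of degree at most $D$, and let $K\le N^{O(1)}$.
\begin{enumerate}
\item[(a)] Lines 1--4 do not decrease the expectation of $S$.
\item[(b)] The returned function has size at most $c_0|S|/K$, for a constant $c_0\ge1$.
\item[(c)] The function $H$ is multilinear and has the same type as $S$. It has degree at most $D$, size $K^{O(1)}|S|$, and an alphabet of size $K^{2D}$.
\item[(d)] Apart from the search in line 2, SHRINK has cost $(\log N,K^{O(1)}\lambda|S|)$. The factor $\lambda$ can be omitted if $S$ is sorted.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Draw $\zeta$ uniformly, and then draw the variables from the $\mu_i(\cdot\mid y_i(\zeta))$. Any $D$ of them are independent and have their original distributions. So $\bE[H]=\bE[S(X)]$. The expectation after line 3 is $H(\zeta^*)$, and line 4 does not lower it.

(b) Let $\Omega_u$ be the total load of group $u$. No variable of the first group stays free. For $u\geq2$, group $u-1$ has exactly $K$ variables, and every load in group $u$ is at most twice every load in group $u-1$. So every load in group $u$ is at most $2\Omega_{u-1}/K$. By (\ref{label}), at most $D$ variables of group $u$ stay free. The free variables thus have total load at most $(2D/K)\sum_u\Omega_u\le2Dw|S|/K$. Now apply Lemma~\ref{closure}(b).

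(c) We get $H$ from $S$ by an averaging followed by a substitution. So this follows from Lemma~\ref{closure}.

(d) The slices take $K^{O(1)}$ work per variable, and line 4 computes at most $Dq$ expectations, in $D$ rounds. Given Lemma~\ref{closure}, it remains to show that line 1 can keep a sorted function sorted with linear work.

The keys $\lfloor\log\omega_i\rfloor$ lie in a range of size $R=O(\log(2|S|))$. We sort the variables by (P2) and move their pointer arrays with them. We must also stably sort the tables of each term by the same keys. For terms with at least $R$ tables we use (P2). The shorter terms are collected into $O(1+|S|/R)$ batches of at most $2R$ tables. One processor bucket-sorts each batch, first by key and then by term, in $O(R)$ time. The total cost is $(\log N,|S|)$.
\end{proof}

\begin{theorem}
\label{main}
Fix $d$, $w$ and $D\geq2$, and let $k=\lfloor\log D\rfloor$. Let $S$ be a multilinear objective function of size $N$ and degree at most $D$, over an alphabet with $q$ letters, where $2\le q\le N$. Let $X_1,\dots,X_n$ be independent, with arbitrary given distributions, and let $1\le r\le\log N$. A deterministic EREW PRAM can find $x$ with $S(x)\geq\bE[S(X)]$ at cost
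\begin{enumerate}
\item[(a)] $\bigl(r^k\log N,\ q^{O(1)}r^k\lambda N^{1+1/r}\bigr)$ in general;
\item[(b)] $\bigl(r\log N,\ q^{O(1)}\lambda N^{1+1/r}\bigr)$ if $S$ is bilinear;
\item[(c)] $\bigl(r^k\log N,\ q^{O(1)}N^{1+1/r}\bigr)$ if $S$ is narrow and sorted;
\item[(d)] $\bigl(\log N(\log\log N)^{k+1},\ q^{O(1)}N\bigr)$ if $S$ is narrow and dense.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (d), set $r=\log N$. We call SHRINK with parameters $K_0,K_1,\dots$ until all variables are fixed. The result satisfies $S(x)\geq\bE[S(X)]$ by Proposition~\ref{shrink}(a); discarding additive constants does not affect this.

In the four cases, line 2 uses Lemmas~\ref{general}, \ref{bilinear}, \ref{sorted} and~\ref{dense} respectively. The first three are run with $K=K_i$. Let $N_i$ be the size of the function before call $i$, and let $h_i=\lceil\log N/\log K_i\rceil$. By Proposition~\ref{shrink}(c) and (d), there is a constant $C\geq1$ such that call $i$ takes $O(K_i^CN_i)$ work, multiplied by $h_i^k\lambda$ in case (a) and by $\lambda$ in case (b). Its time is $O(h_i^k\log N)$ in cases (a) and (c), $O(h_i\log N)$ in case (b), and $O(\log N(\log\log N)^k)$ in case (d).

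Take the least powers of two satisfying
$$
K_0\geq\max\bigl\{q,\ (2^{C+1}c_0)^2,\ N^{1/(Cr)}\bigr\},\qquad K_{i+1}\geq K_i^{1+1/(2C)}.
$$
By Proposition~\ref{shrink}(b),
$$
K_{i+1}^CN_{i+1}\ \le\ 2^CK_i^{C+1/2}\cdot\frac{c_0N_i}{K_i}\ \le\ \frac12K_i^CN_i.
$$
Hence $\sum_iK_i^CN_i=O(K_0^CN)\le q^{O(1)}N^{1+1/r}$.

A call with $K_i\geq N$ has only one group and is the last. So every call has $K_i\le N^{O(1)}$, as the lemmas require. Consequently
$$
h_i=O(\log N/\log K_i)=O\bigl(r\,(1+1/(2C))^{-i}\bigr).
$$
This gives $\sum_ih_i=O(r)$ and $\sum_ih_i^k=O(r^k)$, and it shows that there are $O(\log\log N)$ calls. All four bounds follow.
\end{proof}

Harris's Theorem 2.6 assumes that $\bE[S(X)]$ is a bilinear function of the Bernoulli probabilities. Taking these probabilities in $\{0,1\}$ shows that $S$ is itself bilinear, so Theorem~\ref{main}(b) applies in that setting. His Theorem 2.4 treats variables with many bits, one window of bits at a time. It extends as follows.

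\begin{corollary}
\label{window}
Let $S$ be a function of $n$ uniform $b$-bit variables, and let $1\le t\le\log N$. Suppose that, whenever the first $b'$ bits of every variable are fixed, the conditional expectation of $S$ is a multilinear objective function of the next $\min\{t,b-b'\}$ bits of each variable. Suppose that this function has size at most $N$ and can be computed at cost $(C_1,C_2)$. Then we can find $x$ with $S(x)\geq\bE[S]$ by $\lceil b/t\rceil$ such computations and $\lceil b/t\rceil$ applications of Theorem~\ref{main} with $q\le2^t$. For $b=O(\log N)$ and $t=\Theta(\log N/\log\log N)$, the cost is
$$
\bigl(C_1\log\log N+\tilde O(\log N),\ C_2\log\log N+N^{1+o(1)}\bigr).
$$
\end{corollary}
\begin{proof}
Fix the windows in order. The mean of each function is the conditional expectation given the earlier windows, so this quantity never decreases. For the last statement take $r=\log\log N$.
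\end{proof}

\textbf{Precision.} Suppose that the input tables hold integers of $O(\log N)$ bits and that the probabilities have a common denominator $N^{O(1)}$. Slicing preserves this denominator.

Any sequence of substitutions and restrictions replaces table entries by sums of $N^{O(1)}$ products, each made of at most two junta values and $N^{O(1)}$ elements of $\cU$. In $\cA$, any $d+1$ elements without constant term multiply to zero. So each coefficient of a product of $s$ elements of $\cU$, or of their inverses, is a signed sum of $O(s^d)$ monomials of degree at most $d$ in their coefficients. It follows that such a sequence increases the bit lengths of the numerators and of a common denominator by a constant factor, plus $O(\log N)$. The same holds for a single averaging, and for the formulas for $\psi_{R'}$ and $\Gamma_j$ in Lemma~\ref{sorted}.

Between calls to SHRINK the function is only reordered and restricted, and MERGE has constant recursion depth. So each table is separated from the input by $O(1)$ such stages, and all numbers have $O(\log N)$ bits.

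\section{More than two general factors}
\label{limit-sec}
Definition~\ref{def-multi} allows only two factors of each product to be $w$-sums with $w\geq2$. The following reduction explains this restriction.

\begin{proposition}
\label{hard}
Fix $c\geq3$. Given a graph with $m\ge1$ edges and no isolated vertices, we can construct in $O(m)$ time a function $S$ of Boolean variables and a probability $p=2^{-b}$, with $b=O(\log 2m)$, such that:
\begin{enumerate}
\item[(a)] $S$ is a product of one $1$-sum and $\binom c2$ $2$-sums, with $O(m)$ juntas in all.
\item[(b)] If the $X_i$ are independent Bernoulli-$p$ variables and $S(x)\geq\bE[S(X)]$, then $S(x)>0$ exactly when the graph has a $c$-clique.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a variable $x_{a,v}$ for each $1\le a\le c$ and each vertex $v$. Let $n$ be the number of variables and $|x|$ the number of ones. Define
$$
S(x)=(c+1-|x|)\prod_{a<a'}\ \sum_{(u,v)}x_{a,u}\,x_{a',v},
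$$
where the sum is over ordered pairs of adjacent vertices. Then $S(x)>0$ if and only if $x$ selects exactly one vertex for each $a$ and these vertices form a clique. In that case $S(x)=1$. So if there is no clique, then $S\le0$ everywhere.

Suppose that there is a clique. We have $|S|\le n^{c(c-1)+1}$, and $S(x)<0$ implies $|x|\geq c+1$. The event $|X|\geq c+1$ has probability at most $(np)^{c+1}$. Let $p$ be the largest power of two not exceeding $n^{-c^2-2}/4$. Then
$$
\bE[S(X)]\ \geq\ p^c(1-np)-n^{c^2+2}p^{c+1}\ \geq\ p^c/2\ >\ 0,
$$
and so $S(x)>0$.
\end{proof}

Take $c=3$. If Theorem~\ref{main}(a) held with three $2$-sums per product, even for a sequential randomized algorithm, then triangles could be detected in $m^{1+o(1)}$ time. This would refute the triangle conjecture of \cite{avw}, which says that $m^{1+\delta-o(1)}$ time is needed for some $\delta>0$. The reduction uses small probabilities, so it says nothing about unbiased bits.

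\section{The fourth-moment method}
\label{fourth-sec}
Berger's method \cite{berger} bounds $|Z|$ from below by a polynomial in $Z$. When $Z$ is a linear form, the resulting objective function is narrow.

\subsection{The Gale--Berlekamp switching game}
The input is an $n\times n$ matrix $a$ with entries $\pm1$, and the goal is to make $\sum_{i,j}a_{i,j}x_iy_j$ large for $x,y\in\{-1,1\}^n$. Harris \cite{harris} obtains the value $\Omega(n^{3/2})$ with $n^{3+o(1)}$ processors, and the value $(\sqrt{2/\pi}-o(1))n^{3/2}$ with $n^{5+o(1)}$ processors. The latter count was reduced to $n^{3.5}\,\mathrm{polylog}\,n$ in \cite{gh}. The degree affects our work only by a constant factor, so we can use moments beyond the fourth.

\begin{theorem}
For each fixed $\epsilon>0$ and all large $n$, we can find $x,y\in\{-1,1\}^n$ with $\sum_{i,j}a_{i,j}x_iy_j\geq(\sqrt{2/\pi}-\epsilon)n^{3/2}$ in $\tilde O(\log n)$ time and $O(n^2)$ work.
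\end{theorem}
\begin{proof}
Let $R_i(y)=\sum_ja_{i,j}y_j$. Choosing $x_i$ to agree in sign with $R_i(y)$ gives the value $\sum_i|R_i(y)|$.

Let $T$ be the Taylor polynomial of $\cos$ of degree $4J$, so that $T\geq\cos$ on $\mathbf R$. For $A>0$, define a polynomial $\varphi$ by
$$
\varphi(u)=\frac2\pi\int_0^A\frac{1-T(su)}{s^2}\,ds\ \le\ \frac2\pi\int_0^\infty\frac{1-\cos(su)}{s^2}\,ds=|u|.
$$
For a standard Gaussian $Z$ we have $\bE[T(sZ)]=\sum_{i\le2J}(-s^2/2)^i/i!$. Hence $\bE[\varphi(Z)]$ tends to $\frac2\pi\int_0^A(1-e^{-s^2/2})s^{-2}\,ds$ as $J\to\infty$. This in turn tends to $\bE|Z|=\sqrt{2/\pi}$ as $A\to\infty$. Fix integers $A$ and $J$ with $\bE[\varphi(Z)]>\sqrt{2/\pi}-\epsilon$.

For uniform $y$, the distribution of $R_i(y)/\sqrt n$ does not depend on $a$, and its moments converge to those of $Z$. So for large $n$ the function $S(y)=\sum_i\varphi(R_i(y)/\sqrt n)$ has mean at least $(\sqrt{2/\pi}-\epsilon)n$. It is dense, with size $O(n^2)$ and constant degree, and it satisfies $\sum_i|R_i(y)|\geq\sqrt n\,S(y)$. Apply Theorem~\ref{main}(d) to $\pi S$, whose coefficients are rational.
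\end{proof}

\subsection{Maximum acyclic subgraph}
Let $G=(V,A)$ be a digraph without loops, parallel arcs or $2$-cycles. Berger and Shor \cite{bs} showed that it has an acyclic subgraph of the size given below, up to the constant. Harris \cite[Theorem 4.2]{harris} finds one with $n^{1+o(1)}\Delta^2$ processors, where $n=|V|$ and $\Delta$ is the maximum degree. We assume that the adjacency arrays are sorted and that the two copies of each arc point to each other. Otherwise, (P3) arranges this.

\begin{theorem}
Let $N=|V|+|A|$ and $1\le r\le\log N$. At cost $(r^2\log N,N^{1+1/r})$ we can find an acyclic set $A'\subseteq A$ with
$$
|A'|\ \geq\ \frac{|A|}2+\frac1{144}\sum_{v\in V}\Bigl(\sqrt{\deg(v)}+|\deg_{\mathrm{out}}(v)-\deg_{\mathrm{in}}(v)|\Bigr).
$$
In particular, $O(\log^3N)$ time and $O(N)$ work suffice.
\end{theorem}
\begin{proof}
Put $s_{v,u}=1$ if $(v,u)\in A$, put $s_{v,u}=-1$ if $(u,v)\in A$, and put $s_{v,u}=0$ otherwise. Given $x\in\{0,1\}^V$, order the vertices by $x_v$, breaking ties by index. Following \cite{bs}, each vertex keeps either its arcs to later vertices or its arcs from later vertices, whichever are more numerous. The kept set $A'$ is acyclic, since the earliest vertex of a cycle would have kept one arc of each kind.

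The sum of $s_{v,u}$ over the later vertices $u$ equals $R_{v,x_v}$, where
$$
R_{v,0}=\sum_{u>v}s_{v,u}+\sum_{u<v}s_{v,u}x_u,\qquad R_{v,1}=\sum_{u>v}s_{v,u}x_u.
$$
Therefore $|A'|=|A|/2+\frac12\sum_v|R_{v,x_v}|$.

For uniform $x$, let $\rho_{v,e}=\bE[R_{v,e}^2]^{1/2}$. The variances of $R_{v,0}$ and $R_{v,1}$ add up to $\deg(v)/4$, and their means differ by $(\deg_{\mathrm{out}}(v)-\deg_{\mathrm{in}}(v))/2$. Hence
\begin{equation}
\label{rho}
\rho_{v,0}+\rho_{v,1}\ \geq\ \tfrac14\Bigl(\sqrt{\deg(v)}+|\deg_{\mathrm{out}}(v)-\deg_{\mathrm{in}}(v)|\Bigr).
\end{equation}
For each pair $(v,e)$ with $\rho_{v,e}>0$, let $\theta_{v,e}$ be the power of two in $[3\rho_{v,e},6\rho_{v,e})$. Summing over these pairs, define
$$
S(x)=\sum_{v,e}[x_v=e]\Bigl(\frac{R_{v,e}^2}{\theta_{v,e}}-\frac{R_{v,e}^4}{\theta_{v,e}^3}\Bigr).
$$
Since $u^2-u^4\le|u|$ for all real $u$, we have $S(x)\le\sum_v|R_{v,x_v}|$.

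Each $R_{v,e}$ is independent of $x_v$ and is a constant plus a weighted sum of independent signs. If it has mean $\eta$ and variance $\sigma^2$, then $\bE[R_{v,e}^4]\le\eta^4+6\eta^2\sigma^2+3\sigma^4\le3\rho_{v,e}^4$. So
$$
\bE[S]\ \geq\ \frac12\sum_{v,e}\frac{\rho_{v,e}^2}{\theta_{v,e}}\Bigl(1-\frac{3\rho_{v,e}^2}{\theta_{v,e}^2}\Bigr)\ \geq\ \frac1{18}\sum_{v,e}\rho_{v,e}.
$$
The function $S$ is narrow, with degree at most $5$ and size $O(N)$, and the adjacency arrays give it in sorted form. Apply Theorem~\ref{main}(c) with $k=2$, and use (\ref{rho}).
\end{proof}

\section{Discrepancy}
\label{disc-sec}
Finally we turn to the symmetric-moment bounds of \cite[Section 5]{harris}. There are $m$ functionals $\sum_il_{j,i}(x_i)$, and the objective function is
\begin{equation}
\label{symm}
S(x)=\sum_{j=1}^mQ_j\bigl(l_{j,1}(x_1),\dots,l_{j,n}(x_n)\bigr).
\end{equation}
Each $Q_j$ is a symmetric polynomial of degree at most $d$, where $d\geq2$, given by its coefficients in the monomial symmetric basis. For variables with $b$ bits, Harris assumes a \emph{partial-expectations oracle}. Given a prefix of the bits of each variable, this returns the conditional expectations of all the $l_{j,i}(X_i)^s$ with $s\le d$. We remove the dependence on $d$ from the exponent in his processor count $mn^{\lceil d/2\rceil}$.

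\begin{theorem}
Let $S$ be as in (\ref{symm}), and let $N=mn$.
\begin{enumerate}
\item[(a)] For any product distribution on an alphabet of constant size, we can find $x$ with $S(x)\le\bE[S(X)]$ in $\tilde O(\log N)$ time and $O(mn)$ work.
\item[(b)] For uniform variables with $b=O(\log N)$ bits and an oracle of cost $(C_1,C_2)$, we can find such an $x$ at cost $\bigl(C_1\log\log N+\tilde O(\log N),\ (C_2+mn)N^{o(1)}\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each $Q_j(\xi)$ is a linear combination of $O(1)$ sums of the following form, with $e\le d$:
$$
\sum_{i_1,\dots,i_e\text{ distinct}}\xi_{i_1}^{s_1}\cdots\xi_{i_e}^{s_e}
=\tau\Bigl(z_{e+1}\cdots z_d\prod_{i=1}^n\bigl(1+z_1\xi_i^{s_1}+\dots+z_e\xi_i^{s_e}\bigr)\Bigr).
$$
So $-S$ is a dense function of the form (\ref{form}), with size $O(mn)$ and degree at most $d$. Part (a) follows from Theorem~\ref{main}(d).

Conditioning on prefixes keeps the variables independent. So the conditional expectation of $S$ is obtained by replacing each power $\xi_i^s=l_{j,i}(X_i)^s$ on the right side by the oracle's value. It is therefore a dense function of the next $t$ bits of each variable, and its tables come from $2^t$ parallel calls to the oracle. Part (b) follows from Corollary~\ref{window} with $t=\lfloor\log N/\log\log N\rfloor$.
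\end{proof}

\end{document}
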